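\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stm}[2]{\par\bigskip\noindent\textbf{#1}.---{\itshape #2}\par}
\newcommand{\pf}{\par\medskip\noindent\textit{Proof}.---}

\begin{document}
\begin{center}
{\large\textbf{Contact Structures on Projective Varieties:\\
a Short Proof in Dimension 5 and Beyond}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $X$ be a smooth connected complex projective variety of dimension
$2n+1\ge3$, and let $\theta:T_X\to L$ be a surjection onto a line bundle,
with kernel $D$. In a local frame of $L$, $\theta$ becomes an ordinary
1-form, which we always write $\vartheta$. One calls $\theta$ a
\emph{contact structure} when $d\vartheta$ is everywhere nondegenerate on
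$D$. In that case $-K_X=(n+1)L$.

Two kinds of examples are classical. One is the \emph{adjoint variety} of a
simple Lie algebra $\mathfrak g$, that is, the closed orbit in
$\PP(\mathfrak g)$. The other is the bundle $\PP_Y(T_Y)$ of rank one
quotients of the tangent bundle of a smooth projective variety $Y$.

Druel [7] proved that any further example of dimension 5 would have nef
canonical bundle and Kodaira dimension $-\infty$. He examines the extremal
contractions case by case, and relies on the classifications of del Pezzo
and Mukai manifolds. Demailly [6] and
Kebekus--Peternell--Sommese--Wi\'sniewski [14] later reduced the problem, in
every dimension, to Fano manifolds with $b_2=1$. That case was recently
settled by OpenAI [16]. Hu, Liu and Wan ([10], [11]) developed a related
method independently, and Fu [8] has given a simplified account. These
proofs start from the reduction just mentioned, and use the structure theory
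of the variety of tangents to lines: its smoothness, its linear span and its
secants ([13], [4]).

Assuming none of these results, we prove the following statement. It
contains Druel's theorem, without the exceptional case.

\stm{Theorem}{A smooth projective variety of dimension at least 3 with a
contact structure is an adjoint variety or a bundle $\PP_Y(T_Y)$. In
dimension 5 it is $\PP^5$, the adjoint variety of type $G_2$, or
$\PP_Y(T_Y)$ for a smooth projective threefold $Y$.}

\bigskip
The central object of the proof is not new. It is a vector field carried by
the conics transverse to $D$, curves first studied in this problem by
Wi\'sniewski [17]. This field, its extension to broken conics (Lemma 2(a))
and its descent to $X$ by restriction to lines (Lemma 4) come from [16] and
[10]. The method of descent goes back to Hwang and Mok (see [12]). Lemma 1
is known from [14] and [13], and Proposition 2 is Demailly's argument,
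specialised to nef bundles. We prove all of these below. The simplification
lies in three points.
\begin{enumerate}
\item A transverse conic cannot break while two of its points stay fixed.
So its deformations through one point fill $X$ automatically (Lemma 3). No
normal bundle or obstruction class has to be computed.
\item It is then enough to find two free lines meeting in non-orthogonal
directions. If there are lines but no such pair, the lines sweep out the
fibres of $\PP_Y(T_Y)\to Y$ (Theorem 1; this step is close to arguments in
[1] and [14], and the map to $\PP_Y(T_Y)$ is that of [7]). This alternative
replaces the contraction theorem, the reduction to $b_2=1$ and the theory of
tangents to lines. The case without lines is covered by Lemma 2(c), so no
characterisation of projective space is needed either.
\item One vector field for each \emph{general} point gives homogeneity, by a
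closed orbit argument (Proposition 1). This replaces the expansion along the
diagonal of $X\times X$ in [16] and [8], and the construction of conics
through every point in [11].
\end{enumerate}

\section*{1. Background}

We use the following standard facts on a smooth complex projective variety
$X$.

\medskip
(A) \emph{Cone theorem} ([15], III.1). If $K_X$ is not nef, the closed cone
of curves has an extremal ray $R$ spanned by a rational curve $C$ with
$0<-K_X\cdot C\le\dim X+1$. If an effective 1-cycle has its class in $R$, so
does each of its components.

\medskip
(B) \emph{Deformations} ([15], II.1, II.3, II.7). Every component of
$\mathrm{Hom}(\PP^1,X)$ through $f$ has dimension at least
$\deg f^*T_X+\dim X$. If the image of one point is fixed, the bound is
$\deg f^*T_X$. The map $f$ is \emph{free} if $f^*T_X$ is globally generated.
Both spaces are then smooth at $f$, the evaluation map
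$\PP^1\times\mathrm{Hom}(\PP^1,X)\to X$ is smooth along $\PP^1\times\{f\}$,
and a general deformation of $f$ avoids any given closed subset of
codimension at least 2. In bounded degree, all rational curves meeting a
suitable dense open set are free. Two free curves glued at a point can be
smoothed while the image of one other point is kept fixed.

\medskip
(C) \emph{Bend-and-break} ([15], II.5). A complete one-parameter family of
rational curves which moves while passing through two distinct fixed points
has a reducible or non-reduced member.

\medskip
(D) \emph{Stable maps} ([9]). The two-pointed stable maps of genus 0 and of
given class have a projective coarse moduli space. The locus of maps without
automorphisms carries a universal family.

\medskip
(E) \emph{Coverings}. If any two points of $X$ are joined by a chain of
rational curves, then $X$ is simply connected ([5], ch.~4). The branch locus
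of a finite surjection from a normal variety to $X$ is empty or of pure
codimension 1 (Zariski--Nagata).

\medskip
(F) \emph{Contact geometry}. Suppose $X$ has a contact structure. A
subvariety tangent to $D$ at its general points has dimension at most $n$,
because $\vartheta$, and hence $d\vartheta$, restricts to zero on it. A
vector field $\xi$ is \emph{contact} if its flow preserves $D$, that is, if
$d(\vartheta(\xi))+d\vartheta(\xi,\cdot)$ is a multiple of $\vartheta$. On
any open set, $\xi\mapsto\theta(\xi)$ is a bijection from contact fields to
sections of $L$ ([2], \S1). If $X$ is simply connected and the automorphisms
preserving $D$ act transitively, then $X$ is an adjoint variety (Boothby
[3]; see also [2]).

\section*{2. Proof of the theorem}

Until Proposition 2 we assume that $K_X$ is not nef, and we fix a ray $R$ as
in (A). A morphism $f:\PP^1\to X$ \emph{whose class lies in $R$} is called a
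\emph{line} if $\deg f^*L=1$ and a \emph{conic} if $\deg f^*L=2$. Since
$-K_X=(n+1)L$, there exists a line or a conic. The map
$\theta\circ df:\OO(2)\to f^*L$ is zero for a line. For a conic it is zero
or an isomorphism, and in the second case the conic is called
\emph{transverse}.

Every curve with class in $R$ has $L$-degree at least 1, so a limit of lines
is a line. Hence the union $C_x$ of a point $x$ and of all lines through $x$
is closed.

\stm{Lemma 1}{\textup{(a)} Every subvariety of $C_x$ is tangent to $D$ at
its general points. In particular $\dim C_x\le n$, and $C_x$ contains no
transverse conic.

\textup{(b)} If there are lines, they cover $X$, and each component of the
space of lines with $f(0)=x$ sweeps out a variety of dimension $n$.}

\pf (a) Let $f:\PP^1\times S\to X$ be a family of lines with $f(0,\cdot)=x$
and $S$ smooth. Let $t$ be the coordinate on $\PP^1$ and $\sigma$ a local
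coordinate on $S$. Since $\vartheta(\partial_tf)=0$, we have
$$\partial_t\bigl(\vartheta(\partial_\sigma f)\bigr)
=d\vartheta(\partial_tf,\partial_\sigma f).$$
Now $\partial_\sigma f=0$ at $t=0$. So on each line the section
$\theta(\partial_\sigma f)$ of $\OO(1)$ has a double zero, and vanishes
identically. Every subvariety of $C_x$ of positive dimension is dominated by
$f(\infty,\cdot)$ for some such family, whence (a).

(b) Such a component has dimension $m\ge n+1$. By (C), finitely many lines
join $x$ to any other point, so the general fibres of $f\mapsto f(\infty)$
have dimension 1. The variety swept out thus has dimension $m-1$, and (a)
forces $m=n+1$. The space of all lines has dimension at least
$(n+1)+\dim X$, so $f\mapsto f(0)$ is dominant. Passing to limits, we get a
line through every point.\qed

\bigskip
Fix $x\in X$ and a nonzero $e\in L_x$. A \emph{marked conic} is a map
$f:C\to X$, with two distinct smooth points $p,q\in C$ such that $f(p)=x$,
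of one of two types. Either $C=\PP^1$ and $f$ is a conic; or $C$ consists of
two copies of $\PP^1$ meeting in a node, one containing $p$ and the other
$q$, and $f$ is a line on each. The second type is called \emph{broken}. For
an unbroken conic, choose a coordinate $u$ with its pole at $p$, and define
$c\in\CC$ and $\xi\in T_{f(q)}X$ by
\begin{equation}
\theta\bigl(df(u^2\partial_u)\bigr)(p)=c\,e,\qquad
\xi=c\;df(\partial_u)(q).
\end{equation}
The vector $\xi$ does not depend on $u$. The conic is transverse exactly
when $c\ne0$, and we can then \emph{normalise} $u$ so that $c=1$.

\stm{Lemma 2}{Consider a family of marked conics over a connected complex
manifold $S$, with unbroken general member, and put $\pi=f(q):S\to X$.
Locally on $S$, for a given frame of $L$, there are holomorphic functions
$\eps,\lambda,h$ and a holomorphic section $\eta$ of $\pi^*T_X$ with the
following properties. The function $\eps$ vanishes exactly at the broken
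conics, $\eta$ is the image under $df$ of a nonzero vector of $T_qC$, and:

\textup{(a)} $\xi=\lambda\eta$ and $\vartheta(\eta)=\lambda\eps$. So $\xi$
extends holomorphically to $S$, and the section $b=\theta(\xi)$ of $\pi^*L$,
locally equal to $\lambda^2\eps$, is nonzero exactly at the unbroken
transverse conics.

\textup{(b)} At a broken conic, $\lambda=0$ if and only if the derivatives
of the two lines at the node are orthogonal for $d\vartheta$.

\textup{(c)} $\lambda\,d\eps+2\eps\,d\lambda+d\vartheta(\eta,d\pi(\cdot))
=h\,\pi^*\vartheta$.}

\pf On each fibre, $\OO(p-q)$ and $\OO(q-p)$ have $h^0=1$ and $h^1=0$. Local
generators of their direct images are meromorphic functions $u$ and $v$,
whose product is a function $\eps$ on $S$. They identify the family with
$$\{uv=\eps\}\subset\PP^1\times\PP^1\times S,\qquad
p=\{u=\infty\},\quad q=\{v=\infty\}.$$
After shrinking $S$ we have $f^*L\simeq\OO(p+q)$, so $f^*\theta$ becomes a
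1-form $\Theta$ with at most simple poles along $p$ and $q$. Put $t=1/u$ and
$w=1/v$. Near $p$, the form $t\Theta$ is a unit times $f^*\vartheta$, where
we use a frame equal to $e$ at $x$. Near $q$, we have
$w\Theta=\mu f^*\vartheta$ in the given frame, with $\mu$ a unit. Rescale
$u$ and $v$ so that these units equal 1 along $p$ and $q$ respectively, and
set $\eta=df(\partial_w)(q)$.

Where $\eps\ne0$, the bound on the poles gives
$$\Theta=c\,\frac{du}{u}+u\alpha+\gamma+v\beta ,$$
with 1-forms $\alpha,\beta,\gamma$ on $S$ and with $c$ as in (1). Put
$\lambda=c/\eps$. Since $u=\eps w$, we get $\xi=\lambda\eta$ and
$\vartheta(\eta)=c=\lambda\eps$.

We check that $\lambda$ is holomorphic. Near a node, extend $f$ to an open
subset of $\CC^2\times S$. Then $\Theta$ is the restriction of a unit times
$f^*\vartheta$, say $A\,du+B\,dv+\cdots$, with $A=\sum A_{ij}u^iv^j$ and
$B=\sum B_{ij}u^iv^j$. On a nearby smooth fibre $c=uA-vB$. Substitute
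$v=\eps/u$ and take the constant term of the Laurent series in $u$:
$$c=\sum_{i\ge0}(A_{i,i+1}-B_{i+1,i})\,\eps^{i+1}.$$
This completes (a). Where $\eps=0$ it gives $\lambda=A_{01}-B_{10}$. As both
lines are tangent to $D$, this is a nonzero multiple of
$d\vartheta(\partial_uf,\partial_vf)$ at the node, whence (b).

For (c) we may assume $\eps\ne0$, by continuity. Let $\sigma$ be a tangent
vector to $S$. Near $p$,
$$t\Theta=-c\,dt+\alpha+t\gamma+t^2\eps\beta .$$
Both $f$ and the unit are constant along $p$. So $(t\Theta)(\sigma)$ and
$d(t\Theta)(\partial_t,\sigma)$ vanish at $t=0$, which means that $\alpha=0$
and $\gamma=-dc$. Near $q$ we therefore have
$$\mu f^*\vartheta=w\Theta=c\,dw+w(\lambda\,d\eps-dc)+\beta .$$
Take the exterior derivative and evaluate on $(\partial_w,\sigma)$ at $w=0$:
$$(\partial_w\mu)\,\vartheta(d\pi(\sigma))+d\vartheta(\eta,d\pi(\sigma))
=(\lambda\,d\eps-2\,dc)(\sigma).$$
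Since $c=\lambda\eps$, this is (c) with $h=-\partial_w\mu|_q$.\qed

\bigskip
Let $H$ be a component of the space of conics with $f(\infty)=x$. It has
dimension at least $2n+2$ and is stable under affine changes of the
coordinate $u$. In the next two lemmas we assume that
\begin{center}
\emph{either $H$ contains a transverse conic, or there are no lines.}
\end{center}
In both cases $f(0)\notin C_x$ for general $f\in H$. Mark these conics by
$p=\infty$ and $q=0$, and take their closure in the space of stable maps
with $f(q)\notin C_x$.

A stable map in this closure has at most two non-contracted components, by
(A). Its marked points have distinct images, which lie on no common line.
This rules out double covers of lines. It also rules out contracted
components: by stability, a contracted subtree would have to contain both
marked points, or contain one of them and meet two lines. So the map is a
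marked conic without automorphisms. Let $W$ be a desingularisation of the
closure. By (D), it carries a family of marked conics and
$$\pi:W\longrightarrow X\setminus C_x$$
is proper. Moreover $\dim W=\dim H-1\ge\dim X$.

\stm{Lemma 3}{The map $\pi$ is generically finite and surjective, and the
general member of $H$ is transverse.}

\pf Suppose that a general point of $W$ lies on a complete curve contracted
by $\pi$. By (C), this curve contains a broken conic. So there are lines,
and the general point we started from is a transverse conic. But $\pi^*L$ is
trivial on the curve, so $b$ is constant on it. This contradicts Lemma 2(a).
Hence $\pi$ is generically finite, and it is surjective by dimension and
properness.

Suppose that no member of $H$ is transverse. Then $\lambda=0$ identically.
At a general point of $W$ the differential $d\pi$ is bijective, so Lemma
2(a) and (c) say that $\eta$ lies in $D$ and is orthogonal to $D$. Thus
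$\eta=0$. This is absurd, since a conic is an immersion at a general point
$q$.\qed

\stm{Lemma 4}{The variety $X$ is simply connected. It carries a contact
vector field $\xi_x$ such that $\xi_x(f(u))=df(\partial_u)$ for every
normalised transverse conic $f\in H$ and every $u\in\CC$.}

\pf By Lemma 3, every point of $X$ is joined to $x$ by a chain of rational
curves with classes in $R$. So $X$ is simply connected. Moreover, an
effective divisor of degree 0 on $R$ is empty, since it contains every such
chain that it meets. We now show that $b$ comes from $X$.

Let $k=1$ if there are lines, and $k=2$ otherwise. By Lemmas 1 and 3, there
are free curves of $L$-degree $k$ with class in $R$. Let $g:\PP^1\to X$ be a
general one. It avoids $C_x$, which has codimension at least $n+1\ge 2$. Let
$\Gamma$ be the normalisation of a component of $\PP^1\times_XW$ dominating
$\PP^1$. It is a projective curve, and we write $z:\Gamma\to\PP^1$ for the
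projection. Through $g^*L\simeq\OO(k\cdot\infty)$, the section $b$ becomes a
meromorphic function on $\Gamma$, holomorphic over $\CC$ and $O(|z|^k)$ over
$\infty$. After passing to a double cover if necessary, write $b=r^k$.

We claim that $dr/dz$ has no poles. Over $\infty$ this follows from
$r=O(|z|)$. Over $\CC$, we have $\pi=g\circ z$, so Lemma 2(c) shows that
$\lambda\,d\eps+2\eps\,d\lambda$ is a holomorphic multiple of $dz$. Up to a
nonvanishing holomorphic function of $z$, which accounts for the change of
frame, $r$ equals $\lambda^2\eps$ if $k=1$ and $\lambda\sqrt\eps$ if $k=2$.
In the second case $\eps$ is a unit, as there are no broken conics. The
claim follows from
$$d(\lambda^2\eps)=\lambda\,(\lambda\,d\eps+2\eps\,d\lambda),\qquad
d(\lambda\sqrt\eps)=\frac{\lambda\,d\eps+2\eps\,d\lambda}{2\sqrt\eps}.$$
So $dr/dz$ is constant, and on $\Gamma$ the function $b$ is a polynomial in
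$z$.

Let $X'\to X$ be the normalisation of $X$ in the subfield $\CC(X)(b)$ of
$\CC(W)$. Over a dense open subset of $X$, the variety $X'$ is the image of
$W$ under $b$ in the total space of $L$. Since $X'$ is normal and the
evaluation map of free curves is smooth, $\PP^1\times_XX'$ is a smooth curve
for general $g$. We have just seen that each of its components has degree 1
over $\PP^1$. So $X'\to X$ is unramified over $g(\PP^1)$. Its branch divisor
therefore has degree 0 on $R$, and is empty. By (E), $X'=X$.

Thus $b=\pi^*b_x$ for a rational section $b_x$ of $L$. It has no poles,
because $b$ is regular and the image of $\pi$ omits only $C_x$. Let $\xi_x$
be the contact field with $\theta(\xi_x)=b_x$. Multiplying Lemma 2(c) by
$\lambda$ gives
$$d(\vartheta(\xi))+d\vartheta(\xi,d\pi(\cdot))=\lambda h\,\pi^*\vartheta .$$
So wherever $\pi$ is a local isomorphism, $\xi$ is also a contact field with
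$\theta(\xi)=b_x$. Hence $\xi=\xi_x\circ\pi$ on $W$. We conclude by (1),
letting $q$ move along the conic.\qed

\stm{Proposition 1}{If there is a transverse conic, then $X$ is an adjoint
variety.}

\pf Let $G$ be the identity component of the group of automorphisms of $X$
preserving $D$. It is an algebraic group, and it acts linearly on
$V=H^0(X,L)$.

Let $x$ lie on a transverse conic. By Lemma 3, this holds for general $x$.
Take $H$, $\xi_x$ and $b_x=\theta(\xi_x)\ne0$ as above, and let
$\Phi_\tau\in G$ ($\tau\in\CC$) be the flow of $\xi_x$. The normalised
transverse conics $f\in H$ cover a dense open set, and
$\Phi_\tau(f(u))=f(u+\tau)$. Hence
\begin{equation}
\lim_{\tau\to\infty}\Phi_\tau(y)=x\qquad\text{for general }y\in X.
\end{equation}
Along such a conic, $b_x=\theta(df(\partial_u))$ vanishes only at $\infty$,
where $u^2b_x$ takes the value $e$. So for $s\in V$ the function
$(s/b_x)(f(u))$ is a polynomial $(s(x)/e)\,u^2+a_1u+a_0$. The flow preserves
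$b_x$, and therefore
\begin{equation}
\lim_{\tau\to\infty}\tau^{-2}\,\Phi_\tau^*s=(s(x)/e)\,b_x .
\end{equation}
This holds pointwise on a dense set, hence in the finite-dimensional space
$V$.

Choose $s\ne0$ such that the orbit $G\cdot[s]$ is closed in the projective
space of lines in $V$. For general $x$ we have $s(x)\ne0$, so
$[b_x]\in G\cdot[s]$ by (3). Thus $G/P$ is complete, where $P$ is the
stabiliser of $[b_x]$. An element of $P$ multiplies $\xi_x$ by a nonzero
scalar, so it fixes $x$ by (2). Hence $G\cdot x$ is an image of $G/P$:
\emph{the orbit of a general point is closed}.

Fix such a point $x$. For general $y$ the orbit $G\cdot y$ is closed, so it
contains $x$ by (2). The orbit $G\cdot x$ is then dense as well as closed,
and equals $X$. We conclude by (F).\qed

\stm{Theorem 1}{If $K_X$ is not nef, then $X$ is an adjoint variety, or
$X\simeq\PP_Y(T_Y)$ for a smooth projective variety $Y$ of dimension $n+1$.}

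\pf By Proposition 1 we may assume that no conic is transverse. Then there
are lines, by Lemma 3, and they cover $X$.

\medskip
\emph{The varieties $C_x$ partition an open set.} Let $U$ be a dense open
set such that every line meeting $U$ is free. For $y\in U$, let
$\Lambda_y\subset D_y$ be the span of the derivatives at $y$ of the lines
through $y$. Any two of these derivatives are orthogonal: otherwise, by
Lemma 2(a) and (b), smoothing the two lines would give a transverse conic.
So $\dim\Lambda_y\le n$. After shrinking $U$, the spaces $\Lambda_y$ form a
subbundle $\Lambda$ of $T_U$.

Let $x\in U$ and let $Z$ be a component of $C_x$. It contains $x$ and has
dimension $n$, by Lemma 1(b). Let $f$ be a general line of a component
sweeping out $Z$, with $f(0)=x$ and $y=f(\infty)\in U$. By generic
smoothness, each vector of $T_yZ$ is the value $\sigma(\infty)$ of a section
$\sigma$ of $f^*T_X$ vanishing at $t=0$. The section $\sigma/t$ is regular
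and vanishes at $\infty$, where its derivative in the coordinate $1/t$ is
$\sigma(\infty)$. As $f$ is free, $\sigma/t$ is tangent to a family of lines
sending $\infty$ to $y$. Their derivatives at $\infty$ all lie in
$\Lambda_y$, so $\sigma(\infty)\in\Lambda_y$. Hence $\Lambda$ has rank $n$
and $T_yZ=\Lambda_y$.

The local sections of $\Lambda$ are therefore tangent to all these varieties
$Z$, and their flows preserve them. Composing the flows of a local frame, we
obtain at each point of $U$ an $n$-dimensional germ which lies in every $Z$
through that point. So two of the $Z$ that meet in $U$ are equal. Thus $C_x$
is irreducible for $x\in U$, and $C_y=C_x$ for all $y\in C_x\cap U$.

\medskip
\emph{The partition extends to a fibration.} Let $Y$ be the normalisation of
the closure, in the Chow variety of $X$, of the set of general cycles $C_x$.
It has dimension $n+1$. Write $Z_a$ for the cycle given by $a\in Y$, and
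$I\subset Y\times X$ for the support of the universal cycle. By the first
step, $I\to X$ is birational.

Any two points of $|Z_a|$ are joined by a line contained in $|Z_a|$. Indeed,
this holds for general points of a general $Z_a$, and it passes to limits.
So $|Z_a|$ is irreducible, and it is a component of $C_y$ for each
$y\in|Z_a|$. As the cycles have a fixed degree, only finitely many pass
through $y$. Hence $I\to X$ is finite and birational, and so is an
isomorphism. We obtain a morphism $\phi:X\to Y$ whose fibres are the
$|Z_a|$.

\medskip
\emph{The fibration is $\PP_Y(T_Y)$.} Let $Y_0\subset Y$ be a smooth open
set over which $\phi$ is a submersion outside a subset of codimension at
least 2. Away from that subset, $\theta$ factors through a map
$\phi^*T_{Y_0}\to L$, by Lemma 1(a). This map extends to $\phi^{-1}(Y_0)$,
and it is surjective because $\theta$ is. It defines a proper morphism
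$\phi^{-1}(Y_0)\to\PP_{Y_0}(T_{Y_0})$ over $Y_0$, which pulls back $\OO(1)$
to $L$ and the canonical contact form to $\theta$. This morphism is \'etale,
since $\vartheta\wedge(d\vartheta)^n$ vanishes nowhere. It is then an
isomorphism, since the fibres of $\phi$ are connected and $\PP^n$ is simply
connected.

It remains to see that we may take $Y_0=Y$. Some dense $Y_0$ is allowed, by
generic smoothness. So $L^n\cdot Z_a=1$ for general $a$, and hence for every
$a$. In particular each $Z_a$ has multiplicity 1. A small
$(n+1)$-dimensional ball transverse to $Z_a$ at a smooth point therefore
meets every nearby cycle exactly once. Since $Y$ is normal, $\phi$ restricts
to a local isomorphism from this ball to $Y$. Thus $Y$ is smooth, and $\phi$
is a submersion at the smooth points of every $Z_a$. The critical locus of
$\phi$ contains no fibre and misses the general one, so it has codimension
at least 2.\qed

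\stm{Corollary}{If moreover $\dim X=5$, then $X$ is $\PP^5$, the adjoint
variety of type $G_2$, or $\PP_Y(T_Y)$ for a smooth projective threefold
$Y$.}

\pf An adjoint variety has dimension $2h^\vee-3$, where $h^\vee$ is the dual
Coxeter number. One has $h^\vee=4$ only in types $A_3$, $C_3$ and $G_2$. The
first two give $\PP_{\PP^3}(T_{\PP^3})$ and $\PP^5$.\qed

\bigskip
The next statement removes our standing assumption and completes the proof
of the theorem.

\stm{Proposition 2 (Demailly)}{The canonical bundle of a smooth projective
variety with a contact structure is never nef.}

\pf Suppose that $L^{-1}$ is nef, and fix a K\"ahler form $\omega$ in an
ample class. For each $\delta>0$, the bundle $L$ has a smooth metric,
locally $e^{-\psi}$, with $i\partial\bar\partial\psi\le\delta\omega$. The
forms $\rho=d\vartheta-\partial\psi\wedge\vartheta$ glue to an $L$-valued
$(2,0)$-form, and
$$i\partial\bar\partial\bigl(e^{-\psi}\,i\vartheta\wedge\bar\vartheta\bigr)
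=e^{-\psi}\bigl(\rho\wedge\bar\rho
-i\partial\bar\partial\psi\wedge i\vartheta\wedge\bar\vartheta\bigr).$$
Multiply by $\omega^{2n-1}$ and integrate over $X$. Stokes' formula gives
$\|\rho\|^2\le M\delta\,\|\theta\|^2$ for the $L^2$ norms, with $M$
depending only on $n$.

On the other hand $\rho|_D=d\vartheta|_D$. The ratio of the pointwise norms
of $d\vartheta|_D$ and $\vartheta$ is a positive continuous function on $X$,
independent of the frame and of $\psi$. So $\|\rho\|\ge m\|\theta\|$ with
$m>0$ independent of $\delta$. This is a contradiction for small
$\delta$.\qed

\bigskip
\begin{center}\textbf{References}\end{center}
\begingroup\parindent=0pt\parskip=5pt

[1] C. Araujo, \emph{Rational curves of minimal degree and characterizations
of projective spaces}, Math. Ann. 335, 937--951, 2006.

[2] A. Beauville, \emph{Fano contact manifolds and nilpotent orbits},
Comment. Math. Helv. 73, 566--583, 1998.

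[3] W. M. Boothby, \emph{Homogeneous complex contact manifolds}, Proc.
Sympos. Pure Math. 3, 144--154, 1961.

[4] J. Buczy\'nski, \emph{Duality and integrability on contact Fano
manifolds}, Doc. Math. 15, 821--841, 2010.

[5] O. Debarre, \emph{Higher-dimensional algebraic geometry}, Springer,
2001.

[6] J.-P. Demailly, \emph{On the Frobenius integrability of certain
holomorphic $p$-forms}, in Complex geometry (G\"ottingen, 2000), 93--98,
Springer, 2002.

[7] S. Druel, \emph{Structures de contact sur les vari\'et\'es alg\'ebriques
de dimension 5}, arXiv:math/9807060, 1998.

[8] B. Fu, \emph{The classification of Fano contact manifolds revisited},
arXiv:2611.01423, 2026.

[9] W. Fulton, R. Pandharipande, \emph{Notes on stable maps and quantum
cohomology}, Proc. Sympos. Pure Math. 62, Part 2, 45--96, 1997.

[10] Z. Hu, K. Liu, X. Wan, \emph{Transverse rational curves and the
LeBrun--Salamon conjecture}, arXiv:2610.10410, 2026.

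[11] Z. Hu, K. Liu, X. Wan, \emph{Transverse rational curves and the
homogeneity of contact Fano manifolds}, arXiv:2610.38736, 2026.

[12] J.-M. Hwang, \emph{Deformation of holomorphic maps onto Fano manifolds
of second and fourth Betti numbers 1}, Ann. Inst. Fourier 57, 815--823,
2007.

[13] S. Kebekus, \emph{Lines on contact manifolds}, J. reine angew. Math.
539, 167--177, 2001.

[14] S. Kebekus, T. Peternell, A. J. Sommese, J. Wi\'sniewski,
\emph{Projective contact manifolds}, Invent. Math. 142, 1--15, 2000.

[15] J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer,
1996.

[16] OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon
conjecture}, preprint, github.com/openai/math, 2026.

[17] J. Wi\'sniewski, \emph{Lines and conics on Fano contact manifolds},
preprint, 2000 (as discussed in [8]).
\endgroup

\end{document}
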